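\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H^3}
\newcommand{\QD}{\mathcal{QD}^{\ast}(X)}
\newcommand{\Xt}{\widetilde X}
\newcommand{\St}{\widetilde S}
\newcommand{\bs}{\bm\sigma}
\newcommand{\bb}{\bm\beta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{Pleated Surfaces in High Energy Hitchin Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

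\begin{abstract}
Consider a divergent sequence of surface group representations into $\mathrm{PSL}(2,\C)$ whose normalized Hopf differentials converge to a differential with simple zeroes. Ott, Swoboda, Wentworth and Wolf showed that the equivariant harmonic maps are asymptotic to pleated surfaces, and that periods on the spectral curve give the asymptotics of the shear-bend cocycles. We give a short proof of their theorem. The estimates are made on a pleated surface that is assumed to exist, and existence is then deduced from the connectedness of the Hitchin fiber. No model solution near the zeroes is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Ott, Swoboda, Wentworth and Wolf \cite{OSWW}, which compares two descriptions of the ends of the character variety of a surface group. In gauge theory, a representation is given by a quadratic differential and a point of a Prym variety. In hyperbolic geometry, it is given by the shearing and the bending of a pleated surface. The theorem says that at high energy the differential determines the shearing and the point of the Prym variety determines the bending.

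Two observations shorten the argument. First, the pleated surface does not have to be constructed. The pleated representations in a Hitchin fiber form a nonempty open set, and the estimate which computes their shearing cocycles also shows that this set is closed. Second, the shape of the solution near a zero of the differential does not have to be known. Each plaque contains one zero, and the feet and the oriented normal of its image can be read off from a loop surrounding that zero at a definite distance.

\subsection{Preliminaries}

\subsubsection{Notation and moduli spaces}
Fix a closed Riemann surface $X$ of genus at least two, with universal cover $\Xt$ and fundamental group $\pi_1$. Let $R^o$ be the component of the $\mathrm{PSL}(2,\C)$ character variety whose points lift to $\mathrm{SL}(2,\C)$. Let $\QD$ be the set of holomorphic quadratic differentials with simple zeroes. For $q\in\QD$ we write $Z(q)$ for the zero set, $\Lambda_q^h$ for the geodesic lamination obtained by straightening the horizontal foliation, and $\widehat X_q$ for the spectral curve, the double cover on which $\lambda=\sqrt q$ is a well defined $1$-form.

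Give $E=K_X^{-1/2}\oplus K_X^{1/2}$ the hermitian metric induced by a conformal metric. A {\bf Higgs pair} consists of an $\mathrm{SU}(2)$ connection $A$ on $E$ and a traceless hermitian $1$-form $\Psi=\Phi+\Phi^\ast$, $\Phi=\Psi^{1,0}$, such that $d_A+\Psi$ is flat and $\bar\partial_A\Phi=0$. It determines a representation $\rho$ and a $\rho$-equivariant harmonic map $u:\Xt\to\Hyp$ with Hopf differential $-4\det\Phi$, and all completely reducible representations arise in this way \cite{Hi,Do,Co}. The gauge classes of pairs with $-\det\Phi=q$ form the {\bf Hitchin fiber} over $q$. We use the following classical facts \cite{Hi,BNR,Wo}.

\begin{itemize}
\item[(H)] For $q\in\QD$, the fiber over $q$ is connected, consists of irreducible representations, and contains a Fuchsian one. The monodromy map from the fiber to $R^o$ is continuous.
\end{itemize}

\subsubsection{Limiting configurations}\label{sec:limiting}
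Away from the branch points, the pullback of $E$ to $\widehat X_q$ has the anticommuting hermitian involutions
\[
W_2=\begin{pmatrix}0&\Vert\lambda\Vert\lambda^{-1}\\ \Vert\lambda\Vert^{-1}\lambda&0\end{pmatrix},\qquad
W_3=\begin{pmatrix}-1&0\\0&1\end{pmatrix},
\]
where $\lambda$ is read as a section of the pullback of $K_X$. Let $A^0_\infty$ be the flat diagonal $\mathrm{SU}(2)$ connection on $X\setminus Z(q)$ for which both are parallel. Up to gauge, the {\bf limiting configurations} for $q$ are the pairs
\[
A_\infty=A_\infty^0+\widehat\eta\otimes W_2,\qquad \Psi_\infty=2\re\lambda\otimes W_2,
\]
where the {\bf Prym differential} $\widehat\eta$ is an imaginary harmonic $1$-form on $\widehat X_q$ that is odd under the covering involution (see \cite{MSWW} and \cite[\S2.2]{OSWW}). If Higgs pairs $(A_n,\Psi_n)$ over $t_n^2q_n$ converge to such a configuration, then after $\mathrm{SU}(2)$ gauge transformations
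\begin{equation}\label{eq:convergence}
(A_n,t_n^{-1}\Psi_n)\longrightarrow(A_\infty,\Psi_\infty)\quad\text{locally uniformly on }X\setminus Z(q).
\end{equation}
This is the only property of the convergence that we use.

\subsubsection{Pleated surfaces}
Let $\Lambda$ be a maximal geodesic lamination. Its {\bf plaques} are the closed ideal triangles complementary to its lift $\widetilde\Lambda$. A {\bf pleated surface} along $\Lambda$ for $\rho$ consists of a marked hyperbolic surface $S$ and a $\rho$-equivariant path isometry $f:\St\to\Hyp$ that embeds each leaf and each plaque isometrically. It has a shearing cocycle $\bs$ and a bending cocycle $\bb$. These are functions of pairs of plaques, with values in $\R$ and $\R/2\pi\mathbb Z$, which are additive when one plaque separates two others. Shearing cocycles identify Teichm\"uller space with a cone $\mathcal C(\Lambda)$, and the identity component $\mathcal H^o(\Lambda,S^1)$ of the group of bending cocycles is a compact torus. Bonahon's parametrization \cite[Thm.~D]{Bo} is as follows.

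\begin{itemize}
\item[(B)] The map $B_\Lambda:\mathcal C(\Lambda)\times\mathcal H^o(\Lambda,S^1)\to R^o$, which sends $(\bs,\bb)$ to the monodromy of the pleated surface with these cocycles, is a biholomorphism in the variable $\bs+i\bb$ onto an open set. This set contains the Fuchsian representations, for which $\bb=0$.
\end{itemize}

When $\Lambda\supset\Lambda_q^h$, the plaques correspond to the zeroes of $q$ in $\Xt$, and the periods of $\re\lambda$ and $\widehat\eta$ define cocycles $\bs_q^{can}$ and $\bb_{\widehat\eta}$. We recall these constructions in \S\ref{sec:laminations}.

\subsection{Results}
Let $[\rho_n]\in R^o$ be a sequence whose harmonic maps $u_n$ have Hopf differentials $4t_n^2q_n$, where $t_n\to+\infty$ and $q_n\to q\in\QD$. Let $(A_n,\Psi_n)$ be the Higgs pair of a lift of $\rho_n$. Let $\Lambda_n\supset\Lambda_{q_n}^h$ and $\Lambda\supset\Lambda_q^h$ be any maximal laminations with $\Lambda_n\to\Lambda$ in the Hausdorff topology.

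Since the zeroes of $q_n$ converge to those of $q$, each plaque $P$ of $\Lambda$ determines a plaque $P_n$ of $\Lambda_n$ for large $n$. Cocycles $\bm\alpha_n$ for $\Lambda_n$ {\bf converge} to a cocycle $\bm\alpha$ for $\Lambda$ if $\bm\alpha_n(P_n,Q_n)\to\bm\alpha(P,Q)$ for all $P,Q$.

\begin{definition}[{\cite[\S4.3]{OSWW}}]\label{def:asymptotic}
Surround the zeroes of $q_n$ by small hexagons of a fixed size, with sides alternately horizontal and vertical. Pleated surfaces $f_n$ along $\Lambda_n$ are {\bf asymptotic} to the maps $u_n$ if the following quantities tend uniformly to zero.
\begin{itemize}
\item[(a)] Outside the hexagons, the $C^1$ distance from the image of a horizontal leaf under $u_n$ to the image of the corresponding leaf of $\widetilde\Lambda_n$ under $f_n$.
\item[(b)] For a zero $p$ of $q_n$ with plaque $P$, the distance from $u_n(p)$ to $f_n(P)$, and the angle between $f_n(P)$ and the tangent plane of $u_n$ at $p$, compared by parallel translation.
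\end{itemize}
\end{definition}

\begin{mainthm}[Ott--Swoboda--Wentworth--Wolf]
In this situation:
\begin{enumerate}
\item for all large $n$, $[\rho_n]=B_{\Lambda_n}(\bs_n,\bb_n)$ for some cocycles $\bs_n$ and $\bb_n$;
\item the corresponding pleated surfaces $f_n$ are asymptotic to the maps $u_n$;
\item $(2t_n)^{-1}\bs_n\to\bs_q^{can}$;
\item $\bb_n\to\bb_{\widehat\eta}$ along any subsequence on which $(A_n,\Psi_n)$ converges to a limiting configuration with Prym differential $\widehat\eta$.
\end{enumerate}
\end{mainthm}

The proof also sharpens (iii). For fixed $P,Q$ it gives
\begin{equation}\label{eq:sharp}
\bs_n(P_n,Q_n)=2t_n\,\bs^{can}_{q_n}(P_n,Q_n)+O(e^{-ct_n}),\qquad c>0.
\end{equation}

\subsection{Further comments}

\subsubsection{Discussion of the proof}
In \cite{OSWW}, the lamination is first realized in $\Hyp$ by means of Minsky's train tracks. The realization is compared with a second harmonic map, to a Fuchsian companion surface. The companion metric is then perturbed, and the pleated map is obtained as a limit of finite approximations. The bending cocycle is reached through two intermediate notions of bending, with the help of the Painlev\'e~III approximate solutions of \cite{MSWW}.

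None of these steps occurs below, and from \cite{OSWW} we quote only definitions. Besides (H) and (B), we rely on Bonahon's formulas for the two cocycles, on the dictionary between Higgs pairs and harmonic maps, and on textbook facts about foliations and train tracks. The high energy estimates are proved here, from the maximum principle and interior elliptic regularity. Saddle connections require attention only in Lemma~\ref{lem:position}.

\subsubsection{Relation with other work}
The idea of measuring bending by parallel transport in the unitary connection, and the frame in which this is computed, come from \cite{OSWW}. Lemma~\ref{lem:decay} is a known estimate, versions of which are due to Wolf \cite{Wo}, Minsky \cite{Mi}, Simpson \cite{Si} and Mochizuki \cite{Mo}. That horizontal leaves have nearly geodesic images is due to Minsky \cite{Mi}, and convexity is used near the zeroes in \cite[\S2.5]{OSWW}. Summation over the spikes crossed by a transversal is a basic technique of \cite{Bo}.

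On punctured surfaces, the principle that cross-ratio coordinates are asymptotic to periods goes back to Gaiotto, Moore and Neitzke \cite{GMN}. Fenyes \cite{Fe} extended the associated abelianization procedure to closed surfaces. Pleated representations have a dynamical characterization, due to Wang \cite{Wa} and to Maloni, Martone, Mazzoli and Zhang \cite{MMMZ}, which we do not need. Lin and Markovi\'c \cite{LM} use a continuity method along Hitchin fibers for a different problem, the monodromy of holomorphic $\mathfrak{sl}_2$-systems.

\subsubsection{Outline of the paper}
Section~\ref{sec:background} puts the lamination in good position and proves the analytic estimates. Section~\ref{sec:pleated} compares a given pleated surface with the harmonic map. Existence is deduced in \S\ref{sec:realization}, and the Main Theorem in \S\ref{sec:proof}.

\section{Background material}\label{sec:background}

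\subsection{Equivariant harmonic maps}\label{sec:dictionary}
We recall the dictionary of \cite{Do}. Let $V$ be the space of flat sections of $d_A+\Psi$ over $\Xt$, and regard $\Hyp$ as the space of hermitian metrics of determinant one on $V$. Then $u(x)$ is the metric coming from the fiber $E_x$, and $(E,A)$ is the pullback of $\Hyp\times V$ with its tautological metric and spin connection. Tangent vectors to $\Hyp$ are traceless hermitian endomorphisms, with norm $|M|^2=\frac12\tr MM^\ast$. The connection $A$ induces the Levi-Civita connection on $u^\ast T\Hyp$, and $du=2\Psi$.

Our signs are fixed as follows. A unit vector $W$ points in the direction in which $e^{sW/2}$, $s>0$, translates, and rotation through $\theta$ about $W$ is $\Ad(e^{i\theta W/2})$. Thus $e^{\zeta W/2}$ has complex translation length $\zeta$. This is the sense of rotation for which $\bs+i\bb$ is holomorphic, as in (B).

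The spin connection has curvature $F(e_1,e_2)=-\frac14[e_1,e_2]$. We take $\nu=\frac1{2i}[e_1,e_2]$ as the unit normal of a totally geodesic plane with oriented orthonormal frame $e_1,e_2$. The holonomy around the boundary of a disk of area $a$ in this plane is then
\begin{equation}\label{eq:area}
\exp(ia\nu/2).
\end{equation}

\subsection{Laminations}\label{sec:laminations}

\subsubsection{Transverse position}
The flat metric $|q|$ on $\Xt$ is nonpositively curved. A horizontal or vertical {\bf line} is a complete $|q|$-geodesic made of segments in that direction; it may pass through zeroes. We use two standard facts.

\begin{itemize}
\item[(F)] An arc in $\Xt$ that avoids the zeroes and is transverse to the vertical foliation meets each vertical line at most once \cite[Expos\'e~5]{FLP}.
\item[(T)] Let $N$ be the tie neighborhood of a train track transverse to a measured foliation. Suppose that, in the universal cover, each leaf of a geodesic lamination is within bounded distance of a bi-infinite curve in $\widetilde N$ transverse to the ties. Then $N$ carries the lamination: a diffeomorphism isotopic to the identity moves it into $N$, transversely to the ties (see \cite[\S\S1.5--1.6]{PH} and \cite[\S8.9]{Th}).
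\end{itemize}

\begin{lem}\label{lem:position}
Let $q\in\QD$ and let $\Lambda\supset\Lambda^h_q$ be maximal. There is a hyperbolic metric on the smooth surface $X$ in which the leaves of $\Lambda$ avoid $Z(q)$ and are transverse to the vertical foliation.
\end{lem}

\begin{proof}
Each leaf $g$ of $\widetilde\Lambda$ is within bounded distance of a $|q|$-geodesic. This geodesic is a horizontal line, for otherwise it would cross a nonsingular horizontal leaf, and $g$ would cross $\widetilde\Lambda_q^h$. Push the line off each zero into the sector of angle $\pi$ that it bounds. Along a saddle connection it then stays on one side or changes sides, and it can change sides in two ways. Two lines that do so in opposite ways have linked endpoints. Hence $\Lambda$ uses at most one of the two ways for each horizontal saddle connection.

Draw a horizontal tripod at each zero. Let a leg lying in a saddle connection cover two thirds of it, and bend the two overlapping legs slightly apart, so that the lines which change sides can pass between them. Take the other legs so long that every vertical ray meets a tripod away from its tips. This is possible because the critical horizontal leaves are dense outside the horizontal cylinders \cite{St}.

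Now open each tripod into a thin triangle with three cusps and with sides transverse to the vertical foliation. The complement $N$ of these triangles is the tie neighborhood of a train track, and its ties are vertical segments. Each of our lines can be pushed vertically into $\widetilde N$. Apply (T), and transport a hyperbolic metric by the resulting diffeomorphism.
\end{proof}

Fix such a metric for the pair $(q,\Lambda)$ of the Main Theorem. From now on all laminations on $X$ are geodesic for it, and lengths on $X$ refer to it. Call a curve {\bf $\delta$-transverse} if it keeps distance at least $\delta$ from the zeroes and $|\re\lambda|\geq\delta$ on its unit tangent vectors. Hausdorff convergence of laminations is independent of the metric and implies convergence of tangent lines \cite[\S1]{ZB}. So for some $\delta>0$ and all large $n$, the leaves of $\Lambda_n$ are $\delta$-transverse for $q_n$.

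\medskip\noindent{\bf Conventions.}
Until the end of \S\ref{sec:realization}, $q$ is any point of a fixed compact subset of $\QD$, and $\Lambda$ is any maximal lamination whose leaves are $\delta$-transverse for $q$. Unless stated otherwise, the positive constants $c,C$ and the meaning of ``$t$ large'' depend only on the compact set, the metric and $\delta$. We write $a\approx b$ if the distance from $a$ to $b$ is at most $Ce^{-ct}$. Tangent vectors at nearby points of $\Hyp$ are compared by parallel translation.

\subsubsection{Plaques}
By transversality, each spike of a plaque $P\subset\Xt$ is foliated, beyond a bounded depth, by vertical arcs shorter than $\delta/2$. Cutting off the three spikes along such arcs leaves a compact hexagon, which we call a {\bf core} of $P$. The cores exhaust $P$, and there is a core within distance $C$ of the center of $P$.

\begin{lem}\label{lem:plaque}
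Each plaque $P$ contains exactly one zero $p$. The three vertical leaves issuing from $p$ leave $P$ through its three sides, at points $m_1,m_2,m_3$ which lie in every core.
\end{lem}

\begin{proof}
The double of a core along its geodesic sides is a foliated pair of pants bounded by leaves. By the Euler--Poincar\'e formula it has two three-pronged singularities, so each core contains exactly one zero. The vertical leaves issuing from this zero leave the core through its geodesic sides, and by (F) no two leave through the same side.
\end{proof}

\begin{remark}
This matching of plaques and zeroes is the one used in \cite{OSWW}, because it does not depend on the transverse position. Indeed, extend the three vertical leaves at $p$ to rays. A uniformly transverse curve representing a leaf $g$ shares no endpoint with these rays, and by (F) it meets their union at most once. So $p$ lies on the side of the curve that contains at least two of the three endpoints, and this side depends only on $g$.
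\end{remark}

Let $d$ be a vertical arc without zeroes that joins two sides of a plaque. It is disjoint from the three leaves in Lemma~\ref{lem:plaque}, so it crosses a spike beyond the points $m_j$. Define its {\bf depth} $D(d)$ to be the integral of $|\re\lambda|$ along either of the two sides, from $m_j$ to the endpoint of $d$. The two integrals agree because $\re\lambda$ is closed and vanishes on vertical arcs. The endpoints of $d$ are within $D(d)/\delta+C$ of the center of the plaque. Since the plaque is an ideal triangle, there is therefore a constant $c_0>0$ with
\[
\operatorname{length}(d)\geq c_0\,e^{-D(d)/\delta}.
\]

\subsubsection{Links and periods}
A {\bf link} from $P$ to $Q$ is a vertical arc $k$, of length less than $\frac12\min(\delta,c_0)$, whose endpoints are interior to the distinct plaques $P$ and $Q$. By (F) it crosses each leaf separating $P$ from $Q$ once, and no other leaf. The last inequality gives
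\begin{equation}\label{eq:sum}
\sum_R e^{-D(k\cap R)/\delta}\leq\tfrac12,
\end{equation}
where $R$ runs over the plaques separating $P$ from $Q$. We always orient the separating leaves to the left, as seen from $P$.

\begin{lem}\label{lem:chain}
A geodesic segment between interior points of plaques $P\neq Q$ meets, in order, plaques $P=P^0,P^1,\dots,P^m=Q$ such that consecutive ones are joined by links.
\end{lem}

\begin{proof}
A short vertical arc centered at a point where the segment meets $\widetilde\Lambda$ crosses all leaves that meet the segment near that point. The intersection of the segment with $\widetilde\Lambda$ is compact and nowhere dense. So we may subdivide the segment, at points off $\widetilde\Lambda$, in such a way that the leaves meeting any one piece all cross a single short vertical arc. A subarc of this arc is a link between the plaques containing the ends of the piece.
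\end{proof}

Given a link $k$, let $\gamma$ be a path that runs in $P$ from the zero of $P$ to $k$, follows $k$, and continues in $Q$ to the zero of $Q$. Let $\widehat\gamma$ be its lift to the spectral curve for which $\re\lambda>0$ on the oriented leaves crossing $k$. The cocycles of \cite[\S4.2]{OSWW} are given by
\begin{equation}\label{eq:periods}
\bs_q^{can}(P,Q)=2\int_{\widehat\gamma}\re\lambda,\qquad
\bb_{\widehat\eta}(P,Q)=-2i\int_{\widehat\gamma}\widehat\eta\pmod{2\pi}.
\end{equation}
Their values on other pairs of plaques follow by additivity and Lemma~\ref{lem:chain}.

\subsection{Shearing and bending cocycles}\label{sec:cocycles}
Let $f:\St\to\Hyp$ be pleated along $\Lambda$. Corresponding leaves and plaques of $\Xt$ and $\St$ are denoted by the same letters, and $\nu_R$ is the unit normal of $f(R)$. The {\bf foot} of a side of an ideal triangle is the orthogonal projection of the opposite vertex. For $y$ on an oriented side of $R\subset\St$, let $h_R(y)$ be the signed distance from the foot to $y$. We recall Bonahon's description of the cocycles \cite[\S\S2, 7, 11]{Bo}; see also \cite[\S4.1]{OSWW}.

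From each point $y$ of the side of $P$ facing $Q$ there is a {\bf horocyclic arc} $k'\subset\St$ ending at a point $y'$ of the side of $Q$ facing $P$. For each plaque $R$ separating $P$ from $Q$, this arc meets two sides of $R$, at points $y_R$ and $y_R'$, and between them it follows a horocycle centered at their common vertex. This segment has length $e^{-s}$, where $s$ is the signed distance from the foot to $y_R$ in the direction of that vertex. The length of $k'$ is the sum of the lengths of these segments. The shearing cocycle is
\begin{equation}\label{eq:shear}
\bs(P,Q)=h_P(y)-h_Q(y').
\end{equation}

Let $Y$ be any smooth vector field near $f(k')$ that is transverse to the images of the leaves. At a point of an oriented side of $R$, let $a_R$ be the angle about the image of that side from the normal component of $Y$ to $\nu_R$. With the sense of rotation fixed in \S\ref{sec:dictionary}, the bending cocycle is
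\begin{equation}\label{eq:bend}
\bb(P,Q)=a_Q(y')-a_P(y)-\sum_R\bigl(a_R(y_R')-a_R(y_R)\bigr).
\end{equation}

\subsection{High energy harmonic maps}
Let $(A,\Psi)$ be any Higgs pair over $t^2q$, with $t$ large, and let $u$ be its harmonic map. Away from the zeroes, let $\partial_hu$ and $\partial_vu$ be the horizontal and vertical partial derivatives in a coordinate $z$ with $q=dz^2$.

\begin{lem}\label{lem:decay}
\leavevmode
\begin{enumerate}
\item $|\nabla^jdu|\leq Ct^{j+1}$ everywhere, for $j=0,1,2$.
\item At distance at least $r$ from the zeroes, with constants depending also on $r$,
\[
|\partial_hu|\approx4t,\qquad\partial_vu\approx0,\qquad\nabla\partial_hu\approx0,\qquad\nabla\partial_vu\approx0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
In a local coordinate write $\Phi=\phi\,dz$. Then $\nabla_{\bar z}\phi=0$ and $[\nabla_z,\nabla_{\bar z}]=-[\phi,\phi^\ast]$. Putting $\phi$ in triangular form shows that $|[\phi,\phi^\ast]|^2=4(|\phi|^4-|\det\phi|^2)$. Hence
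\begin{equation}\label{eq:bochner}
\Delta|\phi|^2=4|\nabla_z\phi|^2+16\bigl(|\phi|^4-t^4|q|^2\bigr).
\end{equation}
At a point where the norm of $\Phi$ in a fixed conformal metric is largest, the left side is at most $C|\phi|^2$. Thus $|du|\leq Ct$. Interior estimates for harmonic maps, on disks of radius $1/t$, give the rest of (i).

For (ii), let $q=dz^2$ on a square $|\re z|,|\im z|\leq r'$ centered at the given point, with $r'$ depending on $r$. Put $w=|\phi|^2-t^2\geq0$. Then $|\partial_hu|^2=16t^2+8w$ and $|\partial_vu|^2=8w$, and \eqref{eq:bochner} gives
\begin{equation}\label{eq:w}
\Delta w\geq4|\nabla_z\phi|^2+32t^2w.
\end{equation}
By (i) and the maximum principle,
\[
w\leq Ct^2\,\frac{\cosh(5t\re z)+\cosh(5t\im z)}{\cosh(5tr')},
\]
so $w\approx0$ on the concentric square of half the size. Integrating \eqref{eq:w} against a cutoff function shows that $\nabla_z\phi$ is exponentially small in $L^2$ on a smaller square. Its norm is $Ct^3$-Lipschitz by (i), so $\nabla_z\phi\approx0$ at the center.
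\end{proof}

\begin{lem}\label{lem:geodesic}
Let $\alpha:\R\to\Xt$ be an $r$-transverse curve of unit speed and curvature at most $1/r$. Suppose that $u\circ\alpha$ stays at bounded distance from a geodesic $g^\ast$, and let $\bar u$ be the orthogonal projection of $u$ to $g^\ast$. Then $u\circ\alpha\approx\bar u\circ\alpha$ in $C^1$, and $\bar u\circ\alpha$ has speed $\approx4t|\re\lambda(\dot\alpha)|$. The constants depend on $r$, but not on the assumed bound for the distance.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:decay}(ii), $u\circ\alpha$ has the stated speed, and its geodesic curvature is at most some $\varepsilon\approx0$. Let $\xi(s)$ be its arclength parametrization in the hyperboloid model, so that $\xi''-\xi$ is the curvature vector. Let $\zeta$ be the component of $\xi$ in the spacelike plane orthogonal to $g^\ast$. Then $|\zeta|=\sinh d(\xi,g^\ast)$ and $|\zeta''-\zeta|\leq\varepsilon(1+|\zeta|)$. Since $\zeta$ is bounded, it is the convolution of $\zeta-\zeta''$ with $\frac12e^{-|s|}$. Both $\sup|\zeta|$ and $\sup|\zeta'|$ are therefore at most $\varepsilon(1+\sup|\zeta|)$. It follows that $\zeta\approx0$ and $\zeta'\approx0$.
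\end{proof}

\section{Pleated surfaces at high energy}\label{sec:pleated}

In this section $(A,\Psi)$ is a Higgs pair over $t^2q$, with $t$ large, and we \emph{assume} that its monodromy has a pleated surface $f:\St\to\Hyp$ along $\Lambda$.

The maps $u$ and $f$ are equivariant for the same representation, and $X$ is compact. So for each leaf $g$ the curve $u(g)$ stays at bounded distance from the geodesic $f(g)$, and their ends correspond. By Lemma~\ref{lem:geodesic}, projection defines an orientation preserving map $\bar u:g\to f(g)$ with
\begin{equation}\label{eq:leaf}
\bar u\approx u\ \text{ in }C^1,\qquad |d\bar u|\approx4t\,|\re\lambda|\quad\text{along }g.
\end{equation}

\subsection{A single plaque}
For a core $H$ of a plaque $P$ and a point $x\in\partial H\cap\partial P$, let $M_P(x)\in\mathrm{SU}(E_x)$ be the holonomy of $A$ around $\partial H$.

\begin{prop}\label{prop:plaque}
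Let $P$ be a plaque with zero $p$.
\begin{enumerate}
\item The distance from $u$ to $f(P)$ is $\approx0$ on $P$. The map $du(p)$ has rank two, and its image makes an angle $\approx0$ with $f(P)$.
\item The points $\bar u(m_j)$ are at distance $\approx0$ from the feet of $f(P)$.
\item $M_P(x)\approx i\nu_P$, with constants depending also on the diameter of $H$.
\end{enumerate}
\end{prop}

\begin{proof}
We use throughout that the vertical sides of a core have images of length $\approx0$, by Lemma~\ref{lem:decay}(ii).

(i) The triangle $f(P)$ is convex, so $d(u,f(P))$ is subharmonic. By \eqref{eq:leaf} it is $\approx0$ on the boundary of every core, and hence on $P$.

Let $G$ be the signed distance from $u$ to the plane of $f(P)$. On the disk of radius $\delta$ about $p$ we have $G\approx0$, and the second derivatives of $G$ are at most $Ct^2$. Taylor's formula gives $dG(p)\approx0$. Since the Hopf differential vanishes at $p$, the map $du(p)$ is conformal, and it remains to bound its norm from below. Differentiating $\langle u_z,u_z\rangle=4t^2q$ gives
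\[
\langle\nabla_zu_z,u_z\rangle(p)=2t^2q'(p).
\]
The zero is simple and $|\nabla du|\leq Ct^2$, so $|du(p)|\geq c$.

(ii) Give the sides their boundary orientation and number them cyclically. Let $s_j$ be the signed distance from the $j$-th foot to $\bar u(m_j)$. In a core of bounded diameter, consider the vertical side that joins sides $j$ and $j+1$, and let $D$ be its depth. By \eqref{eq:leaf}, the images of its endpoints under $\bar u$ lie at distances $\approx4tD+s_j$ and $\approx4tD-s_{j+1}$ from the two feet, measured toward the common vertex.

The two feet lie on one horocycle centered at this vertex. So these distances are the values of one Busemann function at two points whose distance is $\approx0$. Hence $s_j+s_{j+1}\approx0$ for $j=1,2,3$, and these three relations force $s_j\approx0$.

(iii) Join the images under $\bar u$ of the three geodesic sides of $H$ by geodesic segments, which have length $\approx0$. The resulting loop is the oriented boundary of a convex hexagon in $f(P)$. This hexagon has area $\approx\pi$, since the area of a hyperbolic triangle is less than the length of any of its sides. By \eqref{eq:area}, the spin holonomy of the loop is $\approx e^{i\pi\nu_P/2}=i\nu_P$.

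This loop and $u(\partial H)$ have length at most $Ct$ and are pointwise at distance $\approx0$. The geodesic homotopy between them therefore has area $\approx0$, and their holonomies differ by $\approx0$.
\end{proof}

\subsection{Shearing and bending across a link}
Let $k$ be a link that leaves $P$ at $x$ and enters $Q$ at $x'$. Choose cores of $P$ and $Q$ containing these points. Let $\Pi_k$ be parallel transport for $A$ along $k$ from $x$ to $x'$. Let $W$ be the unit vector obtained by applying $\Psi$ to the oriented tangent of the leaf at $x'$ and normalizing.

\begin{prop}\label{prop:link}
The following hold for all $t$ above a threshold independent of the link, with constants depending also on the diameters of the two cores.
\begin{enumerate}
\item The centers of $P$ and $Q$ in $\St$ are at distance at most $Ct$.
\item $\bs(P,Q)\approx2t\,\bs_q^{can}(P,Q)$.
\item $M_Q(x')\approx\Ad\bigl(e^{i\bb(P,Q)W/2}\bigr)\,\Pi_kM_P(x)$.
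\end{enumerate}
\end{prop}

\begin{proof}
Let $k'$ be the horocyclic arc from $P$ to $Q$ starting at the point $y$ with $f(y)=\bar u(x)$. We first show that $k'$ has length $\approx0$, uniformly in the link.

Let $R$ separate $P$ from $Q$, and let $x_R$ be the point where $k$ enters $R$. The curve $u(k)$ has length $\approx0$, so $\bar u(x_R)\approx\bar u(x)=f(y)$. By \eqref{eq:leaf} and Proposition~\ref{prop:plaque}(ii), the point $\bar u(x_R)$ is at least $3tD(k\cap R)-1$ beyond the foot, in the direction of the spike crossed by $k$.

Suppose that $y_R$ is within arclength $1$ of $y$ along $k'$. Since $f$ is $1$-Lipschitz, $f(y_R)$ is within distance $2$ of $\bar u(x_R)$, on the same side of the triangle $f(R)$. The horocyclic segment starting at $y_R$ thus has length at most $e^{3-3tD(k\cap R)}$. Summing over such $R$ and using \eqref{eq:sum}, we find for $3t\delta\geq1$ that
\[
\min\bigl(1,\operatorname{length}(k')\bigr)\leq e^3\sum_R\bigl(e^{-D(k\cap R)/\delta}\bigr)^{3t\delta}\leq e^3\,2^{-3t\delta}.
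\]
So $k'$ has length $\approx0$. In particular, its other endpoint $y'$ satisfies $f(y')\approx\bar u(x')$.

Let $p$ and $p'$ be the zeroes of $P$ and $Q$. By \eqref{eq:leaf} and Proposition~\ref{prop:plaque}(ii),
\[
h_P(y)\approx4t\int_p^x\re\lambda,\qquad h_Q(y')\approx4t\int_{p'}^{x'}\re\lambda,
\]
where $\lambda$ is the branch used in \eqref{eq:periods}. Since $k'$ is short, this proves (i). Together with \eqref{eq:shear} it proves (ii).

By Lemma~\ref{lem:decay}(ii) and \eqref{eq:leaf}, the images of all leaves crossing $k'$ have direction $\approx W$ along $f(k')$. In \eqref{eq:bend} we may therefore take for $Y$ a unit field, with bounded derivative, that is nearly orthogonal to all of them. Along the horocyclic segment in $f(R)$, the normal $\nu_R$ is parallel and the direction toward the vertex turns at unit rate. Hence the sum in \eqref{eq:bend} is at most $C\operatorname{length}(k')\approx0$. Up to an error $\approx0$, then, $\bb(P,Q)$ is the angle about $W$ from $\nu_P$ to $\nu_Q$. Since $\Pi_k$ is Levi-Civita transport along the short curve $u(k)$, part (iii) follows from Proposition~\ref{prop:plaque}(iii).
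\end{proof}

\section{Realization of pleated surfaces}\label{sec:realization}

We now remove the assumption made in \S\ref{sec:pleated}.

\begin{thm}\label{thm:realization}
For $t$ large, the monodromy of every Higgs pair over $t^2q$ lies in the image of $B_\Lambda$.
\end{thm}

\begin{proof}
Fix $q$, $\Lambda$ and a value of $t$ above the threshold in Proposition~\ref{prop:link}. Let $U$ be the set of points in the fiber over $t^2q$ whose monodromy lies in the image of $B_\Lambda$. By (H) and (B), $U$ is a nonempty open subset of a connected space. It suffices to show that it is closed.

Let $P$ be a plaque and let $\tau\in\pi_1$ be nontrivial. Join $P$ to $\tau P$ by a chain of links, using Lemma~\ref{lem:chain}. The chain lies in $\Xt$ and does not depend on the point of $U$. Applying Proposition~\ref{prop:link}(i) to each link bounds the translation length of $\tau$ on $\St$, uniformly over $U$.

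Thus every closed curve has bounded length on the surfaces $S$ that arise from $U$. These surfaces therefore lie in a compact subset $K$ of Teichm\"uller space, which we identify with $\mathcal C(\Lambda)$. So $U$ is the preimage of the compact set $B_\Lambda(K\times\mathcal H^o(\Lambda,S^1))$, and it is closed.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

For large $n$, the pairs $(q_n,\Lambda_n)$ satisfy the conventions of \S\ref{sec:laminations}, with constants independent of $n$. Part (i) is therefore a consequence of Theorem~\ref{thm:realization}, and the estimates of \S\ref{sec:pleated} apply to $f_n$ and $u_n$.

\subsection{Approximation by pleated surfaces}
Condition (b) of Definition~\ref{def:asymptotic} is Proposition~\ref{prop:plaque}(i). For (a), consider any horizontal line of $q_n$ that represents a leaf $g$ of $\widetilde\Lambda_n$. After shrinking the hexagons, we may assume that each consists of three flat rectangles $\{|\re z|\leq s,\ 0\leq\im z\leq s\}$, with $s$ fixed. Wherever the line crosses a hexagon, along a segment $\im z=b$, replace this segment by the graph
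\[
\im z=b+(s-b)\chi(\re z).
\]
Here $\chi$ is a fixed bump function supported in $(-s,s)$ and equal to $1$ near $0$. The new curve satisfies the hypotheses of Lemma~\ref{lem:geodesic} with $g^\ast=f_n(g)$, for some $r$ independent of $n$ and of the line. It agrees with the line outside the hexagons. This proves (ii), with an exponential rate.

\subsection{Limit of the shearing cocycles}
Let $P$ be a plaque of $\Lambda$. A compact connected subset of the interior of $P$ misses $\widetilde\Lambda_n$ for large $n$. If it contains a neighborhood of the zero of $P$, it therefore lies in $P_n$. Thus the ideal triangles $P_n$ converge to $P$.

Given $P\neq Q$, choose $P^0,\dots,P^m$ as in Lemma~\ref{lem:chain}. For large $n$ the same geodesic segment meets $P^0_n,\dots,P_n^m$ in this order. By additivity, it is enough to prove (iii) and (iv) when $P$ and $Q$ are joined by a link $k$. In that case there are $q_n$-vertical links from $P_n$ to $Q_n$ converging to $k$. We may also choose cores of $P_n$ and $Q_n$ whose sides converge in $C^1$ to those of cores of $P$ and $Q$.

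Proposition~\ref{prop:link}(ii) now gives \eqref{eq:sharp}. The first integral in \eqref{eq:periods} for $q_n$ converges to the one for $q$, and (iii) follows.

\subsection{Limit of the bending cocycles}
Pass to a subsequence satisfying \eqref{eq:convergence}, and let $\beta\in\R/2\pi\mathbb Z$ be any limit point of $\bb_n(P_n,Q_n)$. Proposition~\ref{prop:link}(iii) is gauge invariant and involves $(A_n,\Psi_n)$ only along curves in a fixed compact subset of $X\setminus Z(q)$. The vectors $W$ converge to $W_2$, evaluated on the sheet of $\widehat\gamma$. In the limit we obtain
\begin{equation}\label{eq:limit}
M_Q(x')=\Ad\bigl(e^{i\beta W_2/2}\bigr)\,\Pi_kM_P(x),
\end{equation}
where the holonomies and the parallel transport are now those of $A_\infty$. We compute both sides.

Near a zero there are an angular coordinate $\theta$ and a diagonal unitary frame in which the lower left entry of $W_2$ is $e^{i\theta/2}$. In this frame $A_\infty^0=d-\frac i4W_3\,d\theta$. So the holonomy of $A_\infty^0$ around any zero is $e^{i\pi W_3/2}=iW_3$.

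Over $P$, the primitive $a=\int_p\widehat\eta$ is odd, as is $W_2$. Hence $e^{-aW_2}$ is well defined on $P\setminus\{p\}$, and it takes $A_\infty^0$-parallel sections to $A_\infty$-parallel sections. This remains true when $a$ is continued along $k$. The same applies to $a'=\int_{p'}\widehat\eta$ over $Q$. Since $W_2$ and $W_3$ anticommute, at the point $x'$ we have
\[
\Pi_kM_P(x)=\Ad(e^{-aW_2})\,iW_3=ie^{-2aW_2}W_3,\qquad M_Q(x')=ie^{-2a'W_2}W_3.
\]
Thus \eqref{eq:limit} says that $e^{-2a'W_2}=e^{(i\beta-2a)W_2}$. Equivalently,
\[
\beta=-2i(a-a')=-2i\int_{\widehat\gamma}\widehat\eta=\bb_{\widehat\eta}(P,Q)\pmod{2\pi}.
\]
This holds for every limit point $\beta$, which proves (iv). \qed

\end{document}
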